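# X-ray cross-correlation analysis in three dimensions: recovery of particles with an arbitrary interior

Claude

*Autonomous unpublished manuscript*

**Abstract.** X-ray cross-correlation analysis (XCCA) can recover the diffraction pattern of one particle from a two-dimensional (2D) disordered system. We prove a counterpart for uniformly oriented three-dimensional (3D) particles. Two- and three-point correlations on a curved Ewald sphere determine the 3D single-particle intensity under conditions on the outer shape and the density near it. The interior is arbitrary, no band limit is imposed, and uniqueness holds among all nonnegative densities of bounded support. The conditions are explicit for polyhedral shapes, and the conclusion extends to typical convex shapes. A second theorem covers symmetric clusters, including the tetrahedral pentamer, without prior knowledge of their symmetry. In 2D we show that the three-point correlation is unnecessary for any particle with a unique diameter. Without a condition on the shape, no finite order of correlation suffices. All results concern exact correlation functions.

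## I. Introduction

Kam proposed to determine the structure of a particle from intensity correlations in the scattering from many randomly oriented copies [1]. Kurta *et al.* gave a direct solution for 2D systems, based on two- and three-point cross-correlation functions (CCFs) [2,3]. The extension to 3D was left open in Ref. [3], where the curvature of the Ewald sphere was suggested as a source of further information.

Several numerical approaches exist. Particles aligned along one axis can be reconstructed iteratively from the two-point CCF [4,5]. For unaligned particles, a counting argument indicates that this CCF is insufficient [6]. Nevertheless, 3D reconstructions have been obtained by iterative phasing with additional constraints [7] and by fitting higher correlations [8,9]. These methods do not come with uniqueness proofs.

Rigorous results come mainly from cryo-electron microscopy, which corresponds to a flat Ewald sphere [10]. The closest one known to us is due to Balanov *et al.* [11]. They prove that three moments determine a generic band-limited volume on finitely many shells, if the number of shells drops by at least three from harmonic degree $l$ to $l+2$. Second moments suffice for certain sparse models [12,13]. All these theorems concern finite-dimensional families. A particle with an unrestricted interior lies in no such family. Moreover, a theorem about generic functions need not apply to an intensity, which is a squared modulus, or to a symmetric particle.

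Here we remove the band limit and replace genericity of the density by a condition on the outer shape. The method uses the positivity of the Patterson function. At an imaginary scattering vector the intensity is a positive weight, which selects certain orientations from the ensemble. One argument of the three-point CCF aligns an axis, the second fixes the azimuth, and the third measures the intensity. Ewald curvature allows the third argument to leave the plane of the other two.

Three ingredients have precedents. Complex wave vectors approaching a null direction are standard in inverse problems [15]. Exponential probes of a convex hull underlie Ikehata's enclosure method [16]. Kurlberg and Zickert select an axis by an extremal property in their uniqueness proof for a curved Ewald sphere [14]. Their data are individual images in all orientations, whereas we use only ensemble averages.

Sections II and III define the CCFs and continue them to complex arguments. Section IV treats 2D systems, and Sec. V proves the two 3D theorems. Section VI gives the inversion formula, the extension to typical shapes, the pentamer example and the limitations.

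## II. Definition of the two- and three-point CCFs

The scattering vectors lie on the Ewald sphere

$$\mathbf q\cdot\mathbf q+2\,\mathbf k_{\rm in}\cdot\mathbf q=0,\qquad |\mathbf k_{\rm in}|=k<\infty. \tag{1}$$

The detector may cover any nonempty open part of this sphere. Let $I_{\rm tot}$ be the intensity in one pattern and $\delta I=I_{\rm tot}-\langle I_{\rm tot}\rangle$ its deviation from the ensemble mean. The CCFs are

$$C_2=\langle\delta I(\mathbf q_1)\delta I(\mathbf q_2)\rangle,\qquad C_3=\langle\delta I(\mathbf q_1)\delta I(\mathbf q_2)\delta I(\mathbf q_3)\rangle. \tag{2}$$

Reference [3] subtracts the ring mean of each pattern instead. The two conventions agree for dilute 2D systems. In 3D the ring mean fluctuates, and we keep this information.

In a dilute system, $I_{\rm tot}$ is the sum of the intensities of $N$ independent, uniformly oriented particles. We take $N$ as known. For a single-particle intensity $I$, define

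$$M_j(\mathbf q_1,\dots,\mathbf q_j)=\int I(R\mathbf q_1)\cdots I(R\mathbf q_j)\,dR, \tag{3}$$

with $dR$ the normalized invariant measure. Since $I$ is even, we may integrate over $O(3)$. Cumulants of independent terms add, so $\langle I_{\rm tot}\rangle$, $C_2$ and $C_3$ are $N$ times the first three cumulants of $I(R\mathbf q)$. They are therefore equivalent to $M_1,M_2,M_3$ on the detector. We call these three functions *the data*.

## III. Scattering from a disordered system of identical particles

A *particle* is a nonzero, nonnegative density $\rho$ of bounded support, with point masses allowed. A known isotropic form factor common to all scatterers can be divided out. The intensity is

$$I(\mathbf q)=\int e^{i\mathbf q\cdot\mathbf x}\,dP(\mathbf x), \tag{4}$$

where the Patterson function $P$, the autocorrelation of $\rho$, is an even, nonnegative measure. Thus $I$ and all $M_j$ are entire functions. Let $K$ be the convex hull of the support of $\rho$. The convex hull of the support of $P$ is then $W=K-K$.

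We call a particle *determined* if every particle with the same data has the same intensity up to a rotation. Primes denote such a competing particle, about which nothing further is assumed. Reflections need no separate treatment in 3D because $I$ is even. As in Ref. [3], passing from $I$ to $\rho$ is then the ordinary phase problem [17].

**Continuation of the data.** The complex solutions of Eq. (1) form a connected complex manifold. A holomorphic function on it is fixed by its values on an open part of the real sphere. Applying this to each argument gives $M_j=M_j'$ on the complex sphere.

The rotational invariance of $M_j$ extends analytically to $SO(3,\mathbb C)$. This group is transitive on the vectors $\boldsymbol\kappa\in\mathbb C^3$ with $\boldsymbol\kappa\cdot\boldsymbol\kappa=k^2$. Hence $M_3=M_3'$ whenever, for some such $\boldsymbol\kappa$,

$$\mathbf q_i\cdot\mathbf q_i+2\,\boldsymbol\kappa\cdot\mathbf q_i=0,\qquad i=1,2,3. \tag{5}$$

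An open set of real pairs $(\mathbf q_1,\mathbf q_2)$ lies on spheres of radius $k$ through the origin. Therefore $M_2=M_2'$ and $M_1=M_1'$ for all complex arguments.

**Selection of orientations.** For a unit vector $\mathbf e$ and $t>0$, the expression

$$d\Lambda_t(R)=\frac{I(-itR\mathbf e)}{M_1(-it\mathbf e)}\,dR \tag{6}$$

is a probability distribution of orientations. Choose a sequence $t\to\infty$ along which $\Lambda_t$ and $\Lambda_t'$ converge weakly, to $\Lambda$ and $\Lambda'$.

Let $D$ be the greatest length of a vector in $W$. For a unit vector $\mathbf n$ we have $I(-it\mathbf n)\le I(0)\exp(t\max_W\mathbf n\cdot\mathbf x)$. For each $\epsilon>0$, we also have $I(-it\mathbf n)\ge c_\epsilon e^{t(D-\epsilon)}$ on a neighborhood of the direction of a longest vector. Consequently, $\Lambda$ is carried by orientations in which $R\mathbf e$ points along a longest vector of $W$.

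## IV. 2D systems, small angle scattering

In this section the particle and all vectors lie in a plane, and $R$ runs over $SO(2)$. The functions $M_1$ and $M_2$ are again entire and fixed by their measured values.

**Result 1.** *Suppose that all longest vectors of $W$ are related by rotations preserving $I$. This holds, in particular, if the particle has a unique longest chord. Then the mean intensity and the two-point CCF alone determine the particle.*

Place a longest vector along $\mathbf e$. Then $I(R\mathbf q)=I(\mathbf q)$ for $\Lambda$-almost every $R$, so

$$I(\mathbf q)=\lim_{t\to\infty}\frac{M_2(-it\mathbf e,\mathbf q)}{M_1(-it\mathbf e)}=\int I'(R\mathbf q)\,d\Lambda'(R). \tag{7}$$

The $L^2$ norms of $I$ and $I'$ on the unit disc are equal, because their squares are integrals of $M_2(\mathbf q,\mathbf q)$. Expanding the square and using Eq. (7) gives

$$\int\|I'\circ R-I\|^2\,d\Lambda'=\|I'\|^2-\|I\|^2=0.$$

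Hence $I'\circ R=I$ for some $R$, first on the disc and then everywhere. This proves Result 1. For these particles, the three-point CCF used in Refs. [2,3] is not needed for uniqueness, in agreement with the numerical findings of Refs. [4,5].

## V. 3D systems, wide angle scattering

### A. Conditions on the outer shape

Let $K$ be a convex polyhedron, and put the $z$ axis along a longest vector of $W$. Write $\mathbf x=(\mathbf x_\perp,z)$, with $w=|\mathbf x_\perp|$ and azimuth $\varphi_{\mathbf x}$. For $0<\gamma<\pi$ define

$$f_\gamma(\mathbf x)=z\cos\gamma+w\sin\gamma. \tag{8}$$

A vertex $\mathbf y$ of $W$ off the axis is a *corner* if, for some $\gamma$, it is the only vertex maximizing $f_\gamma$. When $W$ is spun about the axis, a corner traces a sharp circular edge of the convex hull of the resulting solid.

We also require that the density not vanish too rapidly at the extreme points of $K$, which here are its vertices. For some $A$ and all sufficiently small $\delta$, we assume

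$$\rho\{\mathbf r:|\mathbf r-\mathbf a|\le\delta\}\ge\delta^A\quad\text{for every extreme point }\mathbf a. \tag{9}$$

Point masses satisfy this condition, as do densities bounded below or vanishing to finite order.

**Result 2.** *Suppose that $K$ has a unique longest chord, and that $W$ has two corners whose azimuths $\varphi_1,\varphi_2$ differ by an irrational multiple of $\pi$. Then every particle with hull $K$ satisfying Eq. (9) is determined.*

For symmetric particles, let $G\subset O(3)$ be the symmetry group of $I$. Let $p$ be the order of its group of rotations about $z$. In the definition of a corner, we now allow the $p$ rotated copies of $\mathbf y$ to share the maximum.

**Result 3.** *Suppose that $\rho$ has a point mass at each vertex of $K$, and that all longest vectors of $W$ are equivalent under $G$. Suppose also that either*

*(a) there are two corners whose azimuths differ by an irrational multiple of $\pi$, or*

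*(b) there is a corner whose meridian plane is a mirror plane of $I$.*

*Then the particle is determined.*

A corner $\mathbf y$ maximizes $f_\gamma$ on an open interval of angles. Fix a closed subinterval $J$ of positive length, and put $d(\mathbf x)=|z-z_{\mathbf y}|+|w-w_{\mathbf y}|$. Since $\gamma\in J$ can be varied in both directions without losing maximality,

$$f_\gamma(\mathbf y)-f_\gamma(\mathbf x)\ge c\,d(\mathbf x),\qquad \mathbf x\in W,\ \gamma\in J. \tag{10}$$

In the setting of Result 2, we may replace $d(\mathbf x)$ by $|\mathbf x-\mathbf y|$ in this inequality. To see this, write $\mathbf x$ as a convex combination of vertices and use the convexity of $f_\gamma$. Below, $c$ and $C$ denote positive constants independent of the large parameter $s$ and of $\gamma\in J$.

### B. Alignment of one axis

Use spherical coordinates $(r,\theta,\varphi)$ for $\mathbf q$, and expand

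$$I=\sum_m I_m(r,\theta)e^{im\varphi},\qquad L_m(s,\gamma)=I_m(-is,\gamma). \tag{11}$$

The series converges absolutely for all complex $\varphi$. We take $s$ real and $r$ either real or purely imaginary, so that $I_{-m}=I_m^*$. A superscript $R$ refers to the function $I(R\,\cdot)$.

Take $\mathbf e=\mathbf e_z$ in Eq. (6). Dividing $M_2(-it\mathbf e_z,\mathbf q)$ by $M_1(-it\mathbf e_z)$ and passing to the limit gives

$$\langle I^R(\mathbf q)\rangle_\Lambda=\langle I'^R(\mathbf q)\rangle_{\Lambda'}\quad\text{for all }\mathbf q. \tag{12}$$

To use $M_3$, we must satisfy Eq. (5). Set $\mathbf v=(\sin\gamma,0,\cos\gamma)$ and $\mathbf u=(\cos\gamma,0,-\sin\gamma)$, and define

$$\boldsymbol\kappa=\frac{is}{2}\mathbf v-ih\,\mathbf u+\sqrt{k^2+\frac{s^2}{4}+h^2}\;\mathbf e_y,\qquad h=\frac{t-s\cos\gamma}{2\sin\gamma}. \tag{13}$$

Then $\boldsymbol\kappa\cdot\boldsymbol\kappa=k^2$, $\boldsymbol\kappa\cdot\mathbf e_z=it/2$ and $\boldsymbol\kappa\cdot\mathbf v=is/2$. Thus $\mathbf q_1=-it\mathbf e_z$ and $\mathbf q_2=-is\mathbf v$ satisfy Eq. (5).

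As $t\to\infty$, we have $\boldsymbol\kappa/h\to-i(\mathbf u+i\mathbf e_y)$. Let $\mathbf q$ be any vector with $\mathbf q\cdot(\mathbf u+i\mathbf e_y)=0$, and put $\mathbf q_3=\mathbf q+\varepsilon\mathbf e_y$. Divided by $h$, Eq. (5) for $\mathbf q_3$ is analytic in $(1/h,\varepsilon)$ and reduces to $2\varepsilon=0$ at $1/h=0$. It therefore has a root $\varepsilon_t\to0$. The data consequently fix

$$\lim_{t\to\infty}\frac{M_3(-it\mathbf e_z,-is\mathbf v,\mathbf q+\varepsilon_t\mathbf e_y)}{M_1(-it\mathbf e_z)}=\big\langle I^R(-is\mathbf v)\,I^R(\mathbf q)\big\rangle_\Lambda. \tag{14}$$

Write $\tau_\theta=\tan(\theta/2)$. For the point with coordinates $(r,\theta,\psi)$,

$$\mathbf q\cdot(\mathbf u+i\mathbf e_y)=r\sin\gamma\left[\frac{\sin\theta}{2}\left(\frac{e^{i\psi}}{\tau_\gamma}-\frac{\tau_\gamma}{e^{i\psi}}\right)-\cos\theta\right].$$

This vanishes when $e^{i\psi}=\tau_\gamma/\tau_\theta$. Every pair $(r,\theta)$ with $0<\theta<\pi$ is therefore accessible, at an imaginary azimuth.

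The measures $\Lambda$ and $\Lambda'$ are invariant under right multiplication by rotations about $z$ and by reflections in meridian planes. Averaging Eq. (14) over these operations gives

$$\sum_m\Big(\frac{\tau_\gamma}{\tau_\theta}\Big)^m\big\langle{\rm Re}\,[L_m^R(s,\gamma)^*I_m^R(r,\theta)]\big\rangle_\Lambda=\sum_m\Big(\frac{\tau_\gamma}{\tau_\theta}\Big)^m\big\langle{\rm Re}\,[L_m'^R(s,\gamma)^*I_m'^R(r,\theta)]\big\rangle_{\Lambda'}. \tag{15}$$

In Results 2 and 3, all longest vectors of the true particle are equivalent. Its $I^R$ is therefore $I$ itself, rotated about $z$ or reflected in a meridian plane. The left side of Eq. (12) is then $I_0$, and the averaging on the left side of Eq. (15) can be dropped.

### C. Selection of the azimuth

We now assume the hypotheses of Result 2. The competitor could, in principle, mix several axes and several azimuths. We exclude both possibilities.

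Let $\mathbf n,\tilde{\mathbf n}$ be independent copies of $R\mathbf e_z$ under $\Lambda_t$. The mean of $(\mathbf n\cdot\tilde{\mathbf n})^2$ equals

$$M_1(-it\mathbf e_z)^{-2}\iint(\mathbf a\cdot\tilde{\mathbf a})^2M_2(-it\mathbf a,-it\tilde{\mathbf a})\,d\mathbf a\,d\tilde{\mathbf a},$$

with normalized integrals over the unit sphere. It is thus the same for both particles, and it tends to one. Hence $\Lambda'$ also selects a single axis, which we rotate onto $z$.

All averages in Eq. (15) can now be dropped, and Eq. (12) becomes $I_0=I_0'$. In particular, $(z,w)$ has the same distribution under $P$ and $P'$.

Let $B_m$ denote the modified Bessel functions of the first kind. We use the standard properties

$$B_0(a)\asymp\frac{e^a}{\sqrt{1+a}},\quad 0\le\frac{d\ln B_0}{da}\le1,\quad 0\le\frac{B_m}{B_0}\le1,\quad\lim_{a\to\infty}\frac{B_m}{B_0}=1,$$

where $\asymp$ means equality up to bounded positive factors. With $a=sw\sin\gamma$, Eqs. (4) and (11) give

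$$\xi_m:=\frac{L_m}{L_0}=\int\frac{B_m(a)}{B_0(a)}e^{-im\varphi_{\mathbf x}}dQ_\gamma,\qquad dQ_\gamma=\frac{e^{sz\cos\gamma}B_0(a)}{L_0}\,dP. \tag{16}$$

The probability measures $Q_\gamma$ and $Q_\gamma'$ have the same distribution of $(z,w)$. By Eq. (10), $Q_\gamma$ concentrates at the corner $\mathbf y$ as $s\to\infty$. Hence $\xi_m\to e^{-im\varphi_{\mathbf y}}$.

**Lemma.** *There are a sequence $s\to\infty$ and an angle $\varphi'$ such that $\xi_m'(s,\gamma)\to e^{-im\varphi'}$ for every $m$ and every $\gamma\in J$.*

*Step 1: choice of scales.* Put $\mu(\delta)=P\{|\mathbf x-\mathbf y|\le\delta\}$ and $A_1=2A+1$. The vertex $\mathbf y$ is a difference of two vertices of $K$. Equation (9) therefore gives $\mu(\delta)/\delta^{A_1}\to\infty$ as $\delta\to0$.

For each $\epsilon>0$, choose $\delta\ge\epsilon$ at which this ratio is at least half its supremum over $[\epsilon,\infty)$. This yields a sequence $\delta\to0$ with

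$$\mu(\lambda\delta)\le2\lambda^{A_1}\mu(\delta)\quad\text{for all }\lambda\ge1. \tag{17}$$

We take $s=1/\delta$.

Let $U_\gamma(\mathbf x)$ be the weight $e^{sz\cos\gamma}B_0(a)$ divided by its value at $\mathbf y$. The Bessel estimates and the stronger form of Eq. (10) imply

$$|\ln U_\gamma|\le s\,d(\mathbf x),\qquad U_\gamma\le C\sqrt{1+s|\mathbf x-\mathbf y|}\;e^{-cs|\mathbf x-\mathbf y|}. \tag{18}$$

The first bound holds everywhere and the second on $W$. Summing over shells of thickness $\delta$ and using Eq. (17), we obtain

$$\int U_\gamma\,dP\asymp\mu(\delta),\qquad\int s^2|\mathbf x-\mathbf y|^2\,dQ_\gamma\le C. \tag{19}$$

*Step 2: one angle $\gamma$.* Fix $\gamma=\gamma_0\in J$. Equation (15) with $\theta=\gamma$ and $r=-is$ reads $\sum|\xi_m|^2=\sum|\xi_m'|^2$. By Parseval's identity,

$$\sum_m|\xi_m|^2=\iint g\,dQ_\gamma(\mathbf x)\,dQ_\gamma(\tilde{\mathbf x}),\qquad g=\frac{B_0(s\sin\gamma\,|\mathbf x_\perp+\tilde{\mathbf x}_\perp|)}{B_0(a)B_0(\tilde a)}.$$

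Compare $g$ with $g_0=B_0(a+\tilde a)/[B_0(a)B_0(\tilde a)]\ge g$. The function $g_0$ does not involve the azimuths, so its mean is the same for both particles. Therefore

$$\iint(g_0-g)\,dQ_\gamma'\,dQ_\gamma'=\iint(g_0-g)\,dQ_\gamma\,dQ_\gamma. \tag{20}$$

On $W$ we have $g_0\le C\sqrt s$ and

$$1-\frac g{g_0}\le s\big(w+\tilde w-|\mathbf x_\perp+\tilde{\mathbf x}_\perp|\big)\le\frac{s}{2w_{\mathbf y}}\big(|\mathbf x-\mathbf y|^2+|\tilde{\mathbf x}-\mathbf y|^2\big).$$

The last inequality follows by projecting on $\mathbf y_\perp$ and using $2ww_{\mathbf y}[1-\cos(\varphi_{\mathbf x}-\varphi_{\mathbf y})]\le|\mathbf x-\mathbf y|^2$. By Eq. (19), the right side of Eq. (20) is $O(s^{-1/2})$.

On the left side, $w,\tilde w\ge w_{\mathbf y}/2$ with probability tending to one, and then $g_0\ge c\sqrt s$. If, in addition, the two azimuths differ by at least a fixed angle, then $g/g_0\to0$ uniformly. Such pairs must therefore have vanishing probability. Along a subsequence, the azimuthal distribution under $Q_{\gamma_0}'$ converges to a point mass at some angle $\varphi'$.

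*Step 3: all $\gamma\in J$.* By Eqs. (18) and (19), $dQ_\gamma'/dQ_{\gamma_0}'\le Ce^{2T}$ wherever $sd\le T$. The event $sd>T$ depends only on $(z,w)$, so its $Q_\gamma'$-probability is at most $C/T^2$. For every set $E$,

$$Q_\gamma'(E)\le C/T^2+Ce^{2T}Q_{\gamma_0}'(E).$$

Let $E$ be the set of points whose azimuth lies outside a given neighborhood of $\varphi'$. Letting $s\to\infty$ and then $T\to\infty$ gives $Q'_\gamma(E)\to0$. Equation (16) now proves the lemma. ∎

### D. Combination of two corners

Apply the lemma to the two corners, with intervals $J_1,J_2$ and resulting angles $\varphi_1',\varphi_2'$. Divide Eq. (15) by $L_0(s,\gamma)$ and let $s\to\infty$. The limit may be taken term by term, since $|\xi_m|,|\xi_m'|\le1$.

Both sides become Laurent series in $\tau_\gamma$. They converge for all $\tau_\gamma\ne0$ and agree on an interval, so their coefficients agree:

$${\rm Re}\,[I_m(r,\theta)e^{im\varphi_j}]={\rm Re}\,[I_m'(r,\theta)e^{im\varphi_j'}],\qquad j=1,2. \tag{21}$$

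Now take $j=m=1$, $\theta\in J_2$ and $r=-is$. Divide by $L_0$ and use the sequence belonging to the second corner. This gives

$$\cos(\varphi_1-\varphi_2)=\cos(\varphi_1'-\varphi_2').$$

After a rotation and possibly a reflection of the competitor, we thus have $\varphi_j'=\varphi_j$ for both corners. By Eq. (21), $I_m-I_m'$ is orthogonal in the complex plane to both $e^{-im\varphi_1}$ and $e^{-im\varphi_2}$. These two numbers are linearly independent over the reals for $m\ne0$. Since also $I_0=I_0'$, we conclude that $I=I'$. This proves Result 2.

### E. Symmetric clusters

We turn to Result 3. In case (b), take the two corners to coincide. Now $\Lambda'$ may involve many axes, and $\langle\cdot\rangle'$ denotes its average. Let $P'^R$ be the Patterson function of $I'^R$. Equation (12) says that $\langle P'^R\rangle'$ is the azimuthal average of $P$.

Let $\Gamma_j$ be the circle traced by corner $j$ about the axis. The point masses give $P(\Gamma_j)>0$. Define the bounded functions

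$$\eta_m^j(R)=\frac1{P(\Gamma_j)}\int_{\Gamma_j}e^{-im\varphi_{\mathbf x}}\,dP'^R.$$

The corresponding numbers for $P$ are $c_m^j=e^{-im\varphi_j}$ if $p$ divides $m$, and $c_m^j=0$ otherwise.

For $\gamma\in J_j$, the weight $U_\gamma$ equals one on $\Gamma_j$. By Eq. (10), it is bounded by $C\sqrt{1+sd}\,e^{-csd}$ on the support of the averaged Patterson function. Dominated convergence gives $L_m/L_0\to c_m^j$ and $L_m'^R/L_0\to\eta_m^j$, the latter in $L^1(\Lambda')$. These limits do not depend on $\gamma$. Comparing Laurent coefficients in Eq. (15), as before, yields

$$\big\langle{\rm Re}\,[\eta_m^{j*}L_m'^R(s,\theta)]\big\rangle'={\rm Re}\,[c_m^{j*}L_m(s,\theta)]. \tag{22}$$

Taking $\theta\in J_i$, dividing by $L_0$ and letting $s\to\infty$ gives

$$\big\langle{\rm Re}\,[\eta_m^{j*}\eta_m^i]\big\rangle'={\rm Re}\,[c_m^{j*}c_m^i]. \tag{23}$$

Under either (a) or (b), we can write $L_m(s,\theta)=\alpha_1c_m^1+\alpha_2c_m^2$ with real coefficients depending on $m,s,\theta$. Here we use that $L_m=0$ unless $p$ divides $m$. Put $X_m=\alpha_1\eta_m^1+\alpha_2\eta_m^2$. Equations (22) and (23) imply

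$$\langle|L_m'^R-X_m|^2\rangle'=\langle|L_m'^R|^2\rangle'-|L_m|^2.$$

The sum of the right side over $m$ vanishes, by Eq. (15) with $\theta=\gamma$ and $r=-is$. Hence

$$L_m'^R=\alpha_1\eta_m^1+\alpha_2\eta_m^2\quad\text{for almost every }R. \tag{24}$$

We impose this simultaneously for all $m$ and a countable dense set of $(s,\theta)$ that includes $s=0$.

At $m=s=0$, Eq. (24) gives $\eta_0^j=1$, and therefore $|\eta_m^j|\le1$. Equation (23) then forces $|\eta_p^j|=1$. The mass of $P'^R$ on $\Gamma_j$ thus lies at azimuths $\varphi_j'(R)+2\pi\mathbb Z/p$. It follows that $\eta_m^j=e^{-im\varphi_j'}$ whenever $p$ divides $m$.

Finally, Eq. (23) for $m=p$ and $m=2p$ shows that $\cos p(\varphi_1'-\varphi_2')$ has mean $\cos p(\varphi_1-\varphi_2)$ and zero variance. For almost every $R$, we therefore have $p(\varphi_1'-\varphi_2')=\pm p(\varphi_1-\varphi_2)$ modulo $2\pi$.

Fix such an $R$. By Eq. (24), there is an angle $\chi$ such that either $L_m'^R=e^{-im\chi}L_m$ for all $m$, or $L_m'^R=e^{-im\chi}L_m^*$ for all $m$. By analyticity, $I'^R$ is a rotated or reflected copy of $I$. This proves Result 3.

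## VI. Results and discussion

### A. Recovery of the intensity of an individual 3D particle

The proof of Result 2 contains an inversion formula. For $\gamma\in J_j$ and $\mathbf q$ as in Sec. V B,

$$\lim_{s\to\infty}\lim_{t\to\infty}\frac{M_3(-it\mathbf e_z,-is\mathbf v,\mathbf q+\varepsilon_t\mathbf e_y)}{M_2(-it\mathbf e_z,-is\mathbf v)}=\sum_m\Big(\frac{\tau_\gamma}{\tau_\theta}\Big)^mS_m^{(j)}(r,\theta), \tag{25}$$

where $S_m^{(j)}={\rm Re}\,[I_me^{im\varphi_j}]$. Each corner thus supplies the intensity symmetrized in one mirror plane.

Set $\varphi_1=0$ and $\varphi_2=\beta$. Section V D gives $\cos\beta$, and the sign of $\beta$ amounts to a reflection. Then $I_0=S_0^{(1)}$, and

$$I_m=S_m^{(1)}+i\,\frac{S_m^{(1)}\cos m\beta-S_m^{(2)}}{\sin m\beta},\qquad m\ne0. \tag{26}$$

If $\beta/\pi$ is rational, the same argument still determines every component with $\sin m\beta\ne0$.

### B. Particles of typical shape

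Consider the convex bodies with nonempty interior, equipped with the Hausdorff distance. A property is *typical* if it fails only on a countable union of nowhere dense sets. By Baire's theorem, the bodies having it are dense. Typical bodies are smooth and strictly convex [18], so the next statement reaches beyond polyhedra.

**Result 4.** *For a typical convex body $K$, every particle with hull $K$ satisfying Eq. (9) is determined. This includes every density bounded below by a positive constant on $K$.*

We first show that the polyhedra of Result 2 are dense. Approximate a given body by a polyhedron, and lengthen one longest chord slightly so that it becomes unique. A small generic shear $z\mapsto z+\boldsymbol\ell\cdot\mathbf x_\perp$ preserves the chord's direction and uniqueness, and gives all vertices of $W$ different heights. For some $\gamma_0$ near $\pi/2$ there is then a corner $\mathbf y=\mathbf a-\mathbf b$, with $\mathbf a,\mathbf b$ vertices of $K$.

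Since $\mathbf y$ is off the axis, $\mathbf a$ and $\mathbf b$ are not both ends of the longest chord. Replacing $(\mathbf y,\gamma_0)$ by $(-\mathbf y,\pi-\gamma_0)$ if necessary, we may assume that $\mathbf a$ is not an end. Split $\mathbf a$ into two nearby points $\mathbf a_1,\mathbf a_2$. Choose them so that the vectors $\mathbf a_j-\mathbf b$ have equal $f_{\gamma_0}$, different $(z,w)$, and azimuths differing by an irrational multiple of $\pi$. These vectors are corners for angles on opposite sides of $\gamma_0$, and the longest chord is unchanged. This proves density.

Next, normalize the total charge to one. Let $F_n$ be the set of bodies $K$ for which there are particles $\rho,\rho'$ in the closed ball of radius $n$ with the following properties:

1. $\rho$ is supported in $K$ and satisfies Eq. (9) with $A=n$ for all $\delta\le1/n$.
2. The two particles have the same data.
3. $\min_R\max_{|\mathbf q|\le1}|I(\mathbf q)-I'(R\mathbf q)|\ge1/n$.

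Each $F_n$ is closed. Indeed, along a convergent sequence of bodies we can extract weak limits of both densities. The intensities converge locally uniformly, so properties 2 and 3 persist. Every extreme point of the limiting body is a subsequential limit of extreme points, by Carathéodory's theorem. Property 1 therefore persists as well.

By Result 2, $F_n$ misses a dense set, so it is nowhere dense. Any body that violates Result 4 belongs to some $F_n$. This completes the proof.

The same compactness argument gives continuity of the reconstruction. Suppose that particles of bounded size and charge have data converging to those of a determined particle. Then their intensities converge locally uniformly to its intensity, up to rotations.

### C. The tetrahedral pentamer

The 3D example of Ref. [3] consists of identical scatterers at the origin and at the points $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$, in suitable units. Its intensity has full cubic symmetry. The body $W$ is the cuboctahedron whose vertices are the permutations of $(\pm2,\pm2,0)$. These twelve vertices are the longest vectors, and they form one orbit.

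Choose the axis along $(1,1,0)$, so that $p=2$. At $\gamma=\pi/2$ the only maximizing vertices are $\pm(2,-2,0)$, which the twofold rotation exchanges. Their meridian plane is a coordinate plane, hence a mirror plane of $I$.

Result 3(b) applies. The correlations of a dilute system of regular pentamers therefore fix the complete 3D intensity, without the tetrahedral symmetry being assumed.

### D. Limitations

Some condition on the shape is necessary, even for correlations of higher order. The following example is a version of the familiar construction with a sparse angular spectrum; related degeneracies of atomic environments are studied in Ref. [19].

Let $\rho_0$ be smooth, axially symmetric and centrosymmetric. Let it be positive inside a prolate spheroid and zero outside. Let $b(z,w)$ be a small, nonzero smooth function, even in $z$, with compact support inside the spheroid and away from its axis. For a given $n$, put

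$$\rho_\chi=\rho_0+b(z,w)\{\cos[2(n+1)\varphi]+\cos[2(n+2)\varphi+\chi]\}. \tag{27}$$

The function $M_j$ is a rotationally invariant form of degree $2j$ in the density. A term proportional to $e^{il\chi}$ requires integers $l,l'$ with $l(n+2)+l'(n+1)=0$ and $|l|+|l'|\le2j$. For $j\le n$ this forces $l=0$. Thus $M_1,\dots,M_n$ do not depend on $\chi$.

On the other hand, the scattering amplitudes are real, entire and positive at the origin. Congruent intensities therefore imply congruent densities. A congruence preserves the spheroid, so it acts on the azimuth as $\varphi\mapsto\pm\varphi+\alpha$. The first cosine in Eq. (27) leaves only finitely many values of $\alpha$. Hence a continuum of inequivalent intensities shares all correlations up to order $n$. These particles have a unique longest chord but no corner.

Our conditions are sufficient, and we do not claim that they are necessary or that order three is minimal under them. The 3D proofs require finite $k$, so they do not contain the flat-sphere theorem of Ref. [11]. Equation (25) relies on analytic continuation and is not a practical algorithm for noisy data. We have obtained no bound on the number of patterns needed for a given resolution.

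## VII. Conclusions

Two- and three-point CCFs on a curved Ewald sphere determine the 3D intensity of a particle with an arbitrary interior, provided its outer shape and the density at its extreme points meet the conditions above. The result holds for an explicit dense class of polyhedra and for typical convex bodies. It needs no alignment, band limit or prior knowledge of symmetry, and a separate argument covers symmetric clusters. In 2D, the same method makes the three-point CCF unnecessary for particles with a unique diameter.

This establishes uniqueness, for these particles, in the 3D problem raised in Ref. [3]. Quantitative stability, and a corresponding theorem for a flat Ewald sphere, are not settled here.
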